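\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mth}{\mu_{th}}
\newcommand{\ov}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Threshold Energy Bounds Slow Activated Trajectories in Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Activated processes in mean-field glasses can be studied by conditioning Langevin dynamics on its initial and final configurations. Numerical solutions for the spherical $p$-spin model have led to an asymptotic picture in which the trajectory spends a finite fraction of its duration above the threshold energy. I prove that this cannot happen. Staying a distance $\delta$ above the threshold costs an action of at least $c\,\delta^k$ per spin and per unit time, and the threshold is the lowest energy for which such a bound holds. Consequently a trajectory joining any two configurations spends a bounded time at that distance, however long it lasts. At most times it is in local equilibrium and obeys an explicit mode-coupling equation. The duration of excursions above the threshold is also bounded on the exponential time scales that restore ergodicity. The proofs use no replica ansatz.
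\end{abstract}

\maketitle

\section{Introduction}

Below the dynamical temperature $T_d$ the phase space of a mean-field glass breaks into exponentially many metastable states. In the pure spherical $p$-spin model their energies fill an interval. Its upper end is the threshold $e_{th}$, the level approached after a quench \cite{CHS,CK,BBM}. A finite sample leaves its state through rare fluctuations, and a theory of activated dynamics must say where these fluctuations lie with respect to the threshold.

Special escape processes were obtained from relaxational equations in \cite{LI,RBC}. Rizzo \cite{Rizzo} introduced a method for generic transitions. He conditioned the dynamics to join two independent equilibrium configurations in a time $2\Tau$ and solved the replica-symmetric saddle-point equations numerically for $\Tau\le40$. From these solutions he inferred the asymptotic regime: the path is locally in equilibrium, and its energy follows a smooth profile $e(t)\approx e_u(t/\Tau)$. For $p=3$ and $\beta=1.695$ the profile reaches $e_u(0)=-0.8106$, well above $e_{th}=-0.831$. Charbonneau, Folena, Malatesta, Rizzo and Zamponi \cite{CFMRZ} found similar energies when only the final overlap is fixed. They pointed out the conflict with the landscape picture and left its origin open. Conditioned paths have since been found exactly for quadratic landscapes at weak noise \cite{LRU}, where the same question does not arise.

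Rigorous work on the threshold has dealt with unconditioned trajectories. The fluctuation-dissipation regime is established at high temperature \cite{DGM} and from Gibbs initial conditions \cite{DS}. Bounds on the energy valid from any starting point are given in \cite{BGJ}, and Sellke \cite{Sellke} proved that the dynamics approaches the zero-temperature threshold as $T\to0$. What is needed here is the exact threshold at a fixed temperature, together with a control of trajectories whose probability is exponentially small.

\subsection{Main Results}

I obtain i) a power-law lower bound on the cost of staying above the threshold, ii) the resulting asymptotic constraints on transition paths, which rule out the profile of \cite{Rizzo} and prove local equilibrium, and iii) a bound valid on exponentially long times. They are stated in the rest of this section and proved in section \ref{sec:analysis}, with the technical derivations in the appendices.

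\subsubsection{The Cost of Staying Above the Threshold}

Write $\ov xy=x\cdot y/N$ and $\Sp=\{x\in\mathbb R^N:\ov xx=1\}$. The Hamiltonian is the centered Gaussian field with $\overline{H(x)H(y)}=Nf(\ov xy)/2$, where $f$ is a polynomial with nonnegative coefficients and $f(0)=f'(0)=0$. This is the rotation-invariant form of the model of \cite{Rizzo}. Set $U=\beta H$ and $\xi=\beta^2f/2$. Let $\lambda$ be the uniform measure on $\Sp$ and $\pi\propto e^{-U}\lambda$ the Gibbs measure. The Langevin generator and its Dirichlet form are
\begin{equation}
\cL=\Delta_\Sp-\nabla_\Sp U\cdot\nabla_\Sp\,,\qquad \cE(\psi)=\int|\nabla_\Sp\psi|^2\,d\pi\,.
\end{equation}
The Lagrange multiplier of the spherical constraint is $\mu(x)=1-\ov x{\nabla U(x)}$. Define
\begin{equation}
\cM(q)=\frac1{1-q}+\xi'(1)-\xi'(q)\,,\qquad \mth=\min_{0\le q<1}\cM(q)=\cM(q_{th})\,.
\end{equation}
I assume throughout that the minimum is nondegenerate:
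\begin{equation}\label{nondeg}
\cM(q)-\mth\ge c\,(q-q_{th})^2\quad\text{on }[0,1)\text{, for some }c>0 .
\end{equation}

This holds for the pure model $f(q)=q^p$, for every $p\ge3$ and every $T<T_d$, including $T<T_s$. Indeed $\cM'$ has the sign of $1-\xi''(q)(1-q)^2$, so $\cM$ has at most one interior minimum, and $T<T_d$ means that $\cM(q)<\cM(0)$ for some $q$. Thus $q_{th}$ is the larger root of $\xi''(q)(1-q)^2=1$, which is a simple root. In the pure model the energy density $e(x)=H(x)/N$ satisfies $\mu=1-p\beta e$, and
\begin{equation}
e_{th}=\frac{1-\mth}{p\beta}
\end{equation}
is the threshold of Cugliandolo and Kurchan \cite{CK}. High energies correspond to low values of $\mu$.

\begin{theorem}\label{thm:cost}
There are $c>0$ and $k\ge1$, depending only on $\xi$, with the following property. Let
\[
W(x)=\big(\mth-\mu(x)\big)_+^k .
\]
For every $\epsilon>0$ and all large $N$, with probability at least $1-e^{-N}$ over the disorder,
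\begin{equation}\label{main}
\frac1N\,\cE(\psi)\ge\int\big(c\,W-\epsilon\big)\,\psi^2\,d\pi\qquad\text{for all smooth }\psi .
\end{equation}
In the pure model with $p\ge3$ and $T<T_d$, the statement is false if $\mth$ is replaced by any larger number.
\end{theorem}

The left side of (\ref{main}) is the Donsker--Varadhan action \cite{DV}, per spin and per unit time, for keeping the system distributed as $\psi^2\pi$. It is the quantity probed by biased ensembles of trajectories \cite{JG}. The bound holds simultaneously for all distributions, however they depend on the disorder.

\subsubsection{Asymptotic Behavior}

I call \emph{bridge} the Langevin process conditioned on $x_{-\Tau}=\tau$ and $x_\Tau=\sigma$. For a number $\mu$, let $C_\mu$ and $R_\mu=-\dot C_\mu$ solve
\begin{equation}\label{mct}
R_\mu(t)+\kappa\,[1-C_\mu(t)]+\int_0^t\xi'(C_\mu(t-r))\,R_\mu(r)\,dr=1\,,\qquad C_\mu(0)=1\,,\qquad\kappa\equiv\mu-\xi'(1)\,.
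\end{equation}
For $\kappa=1$ this is the equilibrium equation of \cite{CHS}. For $\mu\ge\mth$ the solution decreases to the largest root of $\cM(q)=\mu$, see section \ref{sec:stab}.

\begin{theorem}\label{thm:bridge}
Fix $\Tau,L\ge1$ and $\epsilon>0$, and let $N$ be large. With probability at least $1-2e^{-N}$ over the disorder the following holds for all $\tau,\sigma\in\Sp$. With probability at least $1-2e^{-N}$ the bridge satisfies:

(a) $\int_{-\Tau}^{\Tau}W(x_t)\,dt\le K$, where $K$ depends only on $\xi$.

(b) Cut $[-\Tau,\Tau]$ into consecutive windows of length $L$, starting from $-\Tau+1$. For all but $K_{L,\epsilon}\sqrt\Tau$ of them there is a number $\mu\ge\mth$ such that, for all $s\le t$ in the window,
\[
|\mu(x_t)-\mu|\le\epsilon\,,\qquad|\ov{x_t}{x_s}-C_\mu(t-s)|\le\epsilon\,.
\]
The constant $K_{L,\epsilon}$ does not depend on $\Tau$.
\end{theorem}

Any conditioning that involves only the endpoints gives a mixture of bridges. The theorem therefore covers the ensembles of both \cite{Rizzo} and \cite{CFMRZ}.

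Consider the pure model, and let $e(t)$ be the energy averaged over trajectories, endpoints and disorder. Since $\sup_x|e(x)|$ has bounded moments, (a) and Jensen's inequality give
\begin{equation}\label{profile}
\limsup_{N\to\infty}\int_{-\Tau}^{\Tau}\big(e(t)-e_{th}\big)_+^k\,dt\le K\qquad\text{for every }\Tau .
\end{equation}
The time spent above $e_{th}+\delta$ is thus at most $K\delta^{-k}$, and the time average of $(e-e_{th})_+$ is $O(\Tau^{-1/k})$. By Fatou's lemma {\it every limiting profile obeys $e_u\le e_{th}$ almost everywhere}. A continuous profile with $e_u(0)=-0.8106$ is impossible. The data of \cite{Rizzo} at $\Tau\le40$ may well be accurate, but their linear extrapolation in $1/\Tau$ does not give the asymptotic transition path.

Part (b) proves the local equilibrium proposed in \cite{Rizzo} and determines it completely: the energy at a given time fixes the fast relaxation and its plateau. It also explains (a). A plateau $q$ requires $\mu=\cM(q)$, and this equation has no solution above the threshold.

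\subsubsection{Ergodicity Restoring Processes}

The saddle-point method takes $N\to\infty$ before $\Tau\to\infty$, while spontaneous transitions occur on times exponential in $N$. Theorem \ref{thm:cost} applies to these as well.

\begin{theorem}\label{thm:erg}
Fix $a\ge0$ and $\ell\ge1$, and let $N$ be large. With probability at least $1-e^{-N}$ over the disorder, the unconditioned dynamics from any initial configuration satisfies, with probability at least $1-e^{-N}$,
\[
\int_t^{t+\ell}W(x_r)\,dr\le K(1+a)\qquad\text{for all }0\le t\le e^{aN}.
\]
The constant $K$ depends only on $\xi$.
\end{theorem}

The mixing time is at most $e^{KN}$, by eq. (\ref{kernel}) below. Hence, in the pure model, no excursion above $e_{th}+\delta$ during the whole approach to equilibrium lasts longer than $K\delta^{-k}$.

\section{Analysis of the Long Trajectories of the Spherical Model}\label{sec:analysis}

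The argument has three steps. First, a long equilibrium trajectory obeys a two-time version of (\ref{mct}) in most windows, even on events of exponentially small probability. Second, this two-time equation is stable, so the correlation is close to $C_\mu$. Third, for $\mu<\mth$ the function $C_\mu$ cannot be close to the correlation of any stationary reversible process.

From now on $K$ and $c$ are positive constants that depend only on $\xi$ and may change from line to line. The number $N$ is taken large after all other parameters are fixed.

\subsection{The order parameter and its local equation}

Let $g(x)=\nabla U(x)+\mu(x)x$. Then $\ov{g(x)}x=1$, and the drift of the Langevin process in $\mathbb R^N$ is $-g(x)+x/N$. Let $\cK_t(x,y)$ be the transition density with respect to $\pi$. In appendix \ref{app:bounds} I define a set $\cG$ of couplings $J$, of probability at least $1-e^{-2N}$, on which $g$ is $K$-Lipschitz and
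\begin{gather}
|U|\le KN\,,\quad|\nabla U|\le K\sqrt N\,,\quad|\mu|\le K\,,\quad|\nabla\mu|\le K/\sqrt N\,,\label{apriori}\\
e^{-KN}\le\cK_t(x,y)\le e^{KN}\qquad(t\ge1).\label{kernel}
\end{gather}
Denote by $\PP_J$ the law of the stationary Langevin process at fixed $J$, and by $\PP$ the joint law of $J$ and the trajectory.

Along a single trajectory define
\begin{equation}
C(t,s)=\ov{x_t}{x_s}\,,\qquad G(t,s)=1-C(t,s)\,,\qquad A(t,s)=\ov{g(x_t)}{x_s}\,.
\end{equation}
On $\cG$ we have $|A|\le K$. A time window is called \emph{$(\mu,\eta)$-regular} if, for all $s\le t$ in it, $|\mu(x_t)-\mu|\le\eta$ and
\begin{gather}
\Big|G(t,s)-\int_s^tA(r,s)\,dr\Big|\le\eta\,,\label{reg1}\\
\Big|A(t,s)+\kappa\,G(t,s)+\int_s^t\xi'(C(t,r))\,A(r,s)\,dr-1\Big|\le\eta\,,\label{reg2}
\end{gather}
with $\kappa=\mu-\xi'(1)$. Such a window is also $(\mu',\eta+2|\mu'-\mu|)$-regular for any $\mu'$.

\begin{proposition}\label{prop:local}
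Let $b,L\ge1$ and $0<\eta<1$, and cut $[0,nL]$ into $n$ windows of length $L$. Let $\mathcal B$ be the event that $J\in\cG$ and that more than $Kb^2L^{10}\eta^{-6}\sqrt n$ windows are $(\mu,\eta)$-regular for no value of $\mu$. For large $N$, $\PP(\mathcal B)\le e^{-bN}$.
\end{proposition}

The proof is in appendix \ref{app:local}. It is a large-deviation counterpart of the principle of Cugliandolo, Dean and Kurchan \cite{CDK} that a small entropy production enforces the fluctuation-dissipation theorem. It combines the forward and backward martingales of Lyons and Zheng \cite{LZ} with the Gaussian average of the path weight used in \cite{BG}, taken in the planted ensemble \cite{EMS}.

\subsection{Stability of the solution}\label{sec:stab}

Let $|\mu|\le K$, let $*$ denote convolution in time, and set $\Sigma=\xi''(C_\mu)R_\mu$. Differentiating (\ref{mct}) gives
\begin{equation}\label{dyson}
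\dot R_\mu+\mu R_\mu=\Sigma*R_\mu\,,\qquad R_\mu(0)=1 .
\end{equation}
This Volterra system has a unique solution for as long as it stays bounded. While $C_\mu\ge0$, eqs. (\ref{dyson}) and (\ref{mct}) give
\[
e^{-\mu t}\le R_\mu\le K\,,\qquad R_\mu\le(1-C_\mu)\,[\cM(C_\mu)-\mu]\,.
\]
So the solution exists until $C_\mu$ vanishes. If $\mu\ge\mth$, the two bounds show that $C_\mu$ never reaches the largest root of $\cM(q)=\mu$. Letting $t\to\infty$ in (\ref{mct}) shows that it converges to that root.

A direct Gronwall estimate would amplify errors by a factor exponential in $L$. The next lemma avoids this loss.

\begin{lemma}\label{lem:stab}
Let $t_1\le L$, $L\ge1$ and $0<\rho\le1$. Suppose that $C_\mu\ge0$ and $R_\mu\ge\rho$ on $[0,t_1]$. If $J\in\cG$ and a window of length $L$ is $(\mu,\eta)$-regular with $\eta\le c\rho^2L^{-6}$, then in this window
\[
|C(t,s)-C_\mu(t-s)|+|A(t,s)-R_\mu(t-s)|\le KL^4\eta/\rho\qquad(0\le t-s\le t_1).
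\]
\end{lemma}

\begin{proof}
For functions with $y(0)=0$ let
\[
\mathcal Dy=\dot y+\kappa y+\xi'(C_\mu)*\dot y=\dot y+\mu y-\Sigma*y\,.
\]
By (\ref{dyson}), $\mathcal D^{-1}$ is convolution with $R_\mu$. The function $Y_0(t)=tR_\mu(t)$ satisfies $\mathcal DY_0=R_\mu+(t\Sigma)*R_\mu$, that is
\begin{equation}\label{super}
Y_0=R_\mu*R_\mu+R_\mu*R_\mu*\big(\xi''(C_\mu)Y_0\big).
\end{equation}

Set $y(t,s)=\int_s^t[A(r,s)-R_\mu(r-s)]\,dr$. Let $Y(\ell)$ be the maximum of $|y(t,s)|$ over pairs in the window with $t-s=\ell$. Fix $\ell_1\le t_1$ and let $\|\cdot\|$ be the supremum over $t-s\le\ell_1$. By (\ref{reg1}), $C(t,s)=C_\mu(t-s)-y(t,s)+O(\eta)$, and in particular $\|y\|\le K$.

Subtracting (\ref{mct}) from (\ref{reg2}) first gives $\|\partial_ty\|\le KL(\|y\|+\eta)$. Expanding $\xi'$ to first order then gives
\[
\mathcal Dy(\cdot,s)\,(t)=\int_s^t\xi''(C_\mu(t-r))\,y(t,r)\,R_\mu(r-s)\,dr+\text{error},
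\]
where the error is at most
\[
KL\big(\eta+\|y\|^2+\|y\|\,\|\partial_ty\|\big)\le\omega\equiv KL^2\big(\eta+\|y\|^2\big).
\]
Apply $\mathcal D^{-1}$ and use $1\le R_\mu/\rho$. On $[0,\ell_1]$ we find
\[
Y\le\frac\omega\rho\,R_\mu*R_\mu+R_\mu*R_\mu*\big(\xi''(C_\mu)Y\big).
\]
The kernel is nonnegative, so iteration and (\ref{super}) give $Y\le(\omega/\rho)Y_0$. Hence $\|y\|\le KL^3\rho^{-1}(\eta+\|y\|^2)$.

The quantity $\|y\|$ is continuous in $\ell_1$ and vanishes at $\ell_1=0$. For $\eta\le c\rho^2L^{-6}$ it therefore stays below $2KL^3\eta/\rho$. The bound on $\partial_ty=A-R_\mu$ follows.
\end{proof}

\subsection{Absence of reversible solutions above the threshold}

The mean correlation of a stationary reversible Markov process is a mixture of decaying exponentials. This class is also the natural one for mode-coupling equations \cite{GS}. For $\mu<\mth$ such a function can follow (\ref{mct}) only for a time polynomial in $1/(\mth-\mu)$.

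\begin{lemma}\label{lem:cm}
There are constants $c_1,K_1,k_0$ with the following property. Let $0<\delta\le1$ and $-K\le\mu\le\mth-\delta$, and set
\[
L=K_1\delta^{-k_0}\ge1\,,\qquad\rho=c_1\delta^2L^{-2}<1 .
\]
Let $\bar C(t)=\int e^{-zt}m(dz)$, with $m$ a probability measure on $[0,\infty)$, and let $\bar R=-d\bar C/dt$ satisfy $\bar R(0)\le1$. If $\bar C$ obeys (\ref{mct}) on $[0,t_1]$ up to an error $c_1\delta$, then
\[
t_1<L\,,\qquad\bar R(t_1)\ge2\rho\,,\qquad\bar C(t_1)\ge2\rho^2 .
\]
\end{lemma}

\begin{proof}
We first note that for $0\le q\le1$
\[
1-(1-q)[\kappa+\xi'(q)]\ge c\,[\delta+(q-q_{th})^2].
\]
For $q$ near $1$ the left side exceeds $1/2$. Otherwise it equals $(1-q)[\cM(q)-\mu]$ and (\ref{nondeg}) applies. With $c_1$ small, the approximate equation thus gives
\begin{equation}\label{drive}
\bar R(t)+K\int_0^t[\bar C(t-r)-\bar C(t)]\,\bar R(r)\,dr\ge c\,[\delta+(\bar C(t)-q_{th})^2].
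\end{equation}
Introduce
\[
\tilde C(t)=\frac1t\int_0^t\bar C(r)\,dr\,,\qquad v(t)=\tilde C(t)-\bar C(t)=\frac1t\int_0^tr\bar R(r)\,dr\le1 .
\]
The function $\bar R$ is decreasing. For $r\le t/2$ use $\bar C(t-r)-\bar C(t)\le r\bar R(t/2)$, and for $r\ge t/2$ use $\bar R(r)\le\bar R(t/2)$. The integral in (\ref{drive}) is then at most $2t\bar R(t/2)\,v(t)$. Monotonicity also gives $t\bar R(t/2)\le8v$ and $\bar R(t)\le2v/t\le v^2+t^{-2}$.

Therefore $Kv^2+t^{-2}\ge c[\delta+(\bar C-q_{th})^2]$. Since $\tilde C=\bar C+v$, for $K\delta^{-1/2}\le t\le t_1$ we obtain
\[
-t\,\frac{d\tilde C}{dt}=v\ge c\sqrt{\delta+(\tilde C-q_{th})^2}\,.
\]
So ${\rm arsinh}[(\tilde C-q_{th})/\sqrt\delta]$ decreases at rate at least $c$ in $\ln t$. Its total range is at most $\ln(K/\delta)$, which proves $t_1<K_1\delta^{-k_0}$.

Eq. (\ref{drive}) also gives $(1+Kt)\bar R(t/2)\ge c\delta$. By the Cauchy--Schwarz inequality $\bar R(t)\ge\bar R(t/2)^2$, so $\bar R(t_1)\ge c\delta^2L^{-2}$. Finally $\bar C(t)\ge\bar R(t)^2/2$. For $t\le1/2$ this follows from $\bar C\ge1-t$, and for $t\ge1/2$ from $\bar C(t)\ge t\bar R(2t)\ge t\bar R(t)^2$.
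\end{proof}

\subsection{The cost of the motion above the threshold}

I now prove (\ref{main}). The last statement of Theorem \ref{thm:cost} is proved in appendix \ref{app:sharp}.

Fix $\delta$ and $\mu$ as in Lemma \ref{lem:cm}, with the corresponding $L$ and $\rho$. For a small constant $c_2$ set
\begin{equation}
\eta=c_2\rho^3L^{-6}\,,\qquad b=1/\eta\,,\qquad n=\lceil(L/\eta)^{20}\rceil\,,\qquad w=1/(nL)\,.
\end{equation}
Then $c\delta^k\le w\le\eta^2$ for some $k\ge1$ depending only on $\xi$. I claim that for large $N$, outside an event of probability $e^{-2N}$, every $J\in\cG$ satisfies
\begin{equation}\label{shell}
\cE(\psi)\ge Nw\int\psi^2d\pi\qquad\text{for all smooth $\psi$ supported in }\{|\mu(x)-\mu|\le\eta\}.
\end{equation}

\emph{A stationary process of small cost.} Suppose that the set of $J\in\cG$ violating (\ref{shell}) has probability larger than $e^{-2N}$. For such $J$, replace a violating $\psi$ by $(\psi^2+\epsilon')^{1/2}$, with $\epsilon'$ small, and normalize it. This gives a smooth positive $\psi$ with $\cE(\psi)<Nw$, such that $\nu=\psi^2\pi$ gives mass more than $1-\eta$ to $\{|\mu(x)-\mu|<2\eta\}$. These conditions are open, so $\psi$ can be chosen from a countable family, measurably in $J$.

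Define a law $Q$ as follows. Draw $J$ conditioned on the violating set. Then run on $[0,nL]$ the stationary diffusion with the additional drift $u=2\nabla_\Sp\ln\psi$. This diffusion is reversible with respect to $\nu$, and $\int|u|^2d\nu=4\cE(\psi)$. By Girsanov's formula the relative entropy satisfies
\[
D(Q\|\PP)\le2N+\EE_Q\big[D(\nu\|\pi)+nL\,\cE(\psi)\big].
\]
The sphere has Ricci curvature $(N-2)/N$. Its logarithmic Sobolev inequality \cite{BGL} and (\ref{apriori}) give
\[
D(\nu\|\pi)\le KN+K\int\Big|\nabla_\Sp\ln\frac{d\nu}{d\lambda}\Big|^2d\nu\le KN .
\]
Hence $D(Q\|\PP)\le KN$. The entropy inequality and Proposition \ref{prop:local} then yield
\[
Q(\mathcal B)\le\frac{D(Q\|\PP)+\ln2}{bN}\le K\eta\,.
\]
Outside $\mathcal B$ the fraction of irregular windows is at most $K\eta^2$. The law $Q$ is stationary, so the first window is $(\mu,7\eta)$-regular with probability at least $1-K\eta$.

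\emph{The contradiction.} Let $\bar C(t)=\EE_QC(t,0)$. By the spectral theorem it has the form required in Lemma \ref{lem:cm}, with $\bar R(0)=1-1/N$. The equation of motion gives
\[
|\bar R(t)-\EE_QA(t,0)|\le2\sqrt w+1/N .
\]
Let $t_1$ be the first time at which $R_\mu=\rho$, or $C_\mu=0$, or $t=L$. Apply Lemma \ref{lem:stab} on the regular event and use $|A|\le K$ on its complement. On $[0,t_1]$ we get
\[
|\bar C-C_\mu|+|\bar R-R_\mu|\le KL^4\eta/\rho=Kc_2\,\rho^2L^{-2}.
\]
For small $c_2$ this is less than $\rho^2$, and $\bar C$ obeys (\ref{mct}) on $[0,t_1]$ up to an error $c_1\delta$. Lemma \ref{lem:cm} now gives $t_1<L$, $R_\mu(t_1)>\rho$ and $C_\mu(t_1)>0$. This contradicts the definition of $t_1$ and proves (\ref{shell}).

\emph{Joining the shells.} Fix a small $\delta_0$. Choose $\eta_0\le\delta_0$ smaller than the values of $\eta$ for all $\delta\ge\delta_0$. Take finitely many smooth functions $\chi_i$ of $\mu(x)$, with $\sum_i\chi_i^2=1$ and with $\chi_i$ supported in $\{|\mu(x)-\mu_i|\le\eta_0\}$. The usual localization formula reads
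\[
\cE(\psi)=\sum_i\cE(\chi_i\psi)-\int\sum_i|\nabla_\Sp\chi_i|^2\,\psi^2d\pi\,.
\]
By (\ref{apriori}) the last term is $O(1/N)\int\psi^2d\pi$.

If $\delta_i=\min(1,\mth-\mu_i)$ is at least $\delta_0$, then $W\le K\delta_i^k$ on the support of $\chi_i$. In this case (\ref{shell}) gives $\cE(\chi_i\psi)\ge cN\int W\chi_i^2\psi^2d\pi$. On the other supports $W\le(2\delta_0)^k$. Summing over $i$, with $\delta_0$ small in terms of $\epsilon$, gives (\ref{main}). Finitely many events of probability $e^{-2N}$ have been discarded, including the complement of $\cG$. \hfill$\square$

\subsection{Conditioned and exponentially long trajectories}

Eq. (\ref{main}) says that $\cL+N(cW-\epsilon)$ is a nonpositive operator on $L^2(\pi)$. By the Feynman--Kac formula,
\[
\EE_J\exp\Big[N\int_0^t(cW(x_r)-\epsilon)\,dr\Big]\le1 .
\]
For a fixed $t$ choose $\epsilon=1/t$. Then
\begin{equation}\label{tail}
\PP_J\Big(\int_0^tW(x_r)\,dr>y\Big)\le e^{-N(cy-1)} .
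\end{equation}

\emph{Proof of Theorem \ref{thm:bridge}.} On $[-\Tau+1,\Tau-1]$ the law of the bridge has density
\[
\frac{\cK_1(\tau,x_{-\Tau+1})\,\cK_1(x_{\Tau-1},\sigma)}{\cK_{2\Tau}(\tau,\sigma)}\le e^{KN}
\]
with respect to $\PP_J$. The constant in this bound does not depend on $\Tau$, $\tau$ or $\sigma$. Part (a) follows from (\ref{tail}), since the first and last unit of time contribute at most $K$.

For (b), apply Proposition \ref{prop:local} to the windows contained in $[-\Tau+1,\Tau-1]$, with $b$ a large constant. By Markov's inequality $\PP_J(\mathcal B)\le e^{-(b-1)N}$ outside a set of couplings of probability $e^{-N}$. Every bridge then gives $\mathcal B$ probability at most $e^{-N}$.

By (a), at most $K\eta^{-k}$ of the regular windows have $\mu<\mth-2\eta$. Each of the others is $(\mu',5\eta)$-regular with $\mu'=\max(\mu,\mth)$. Lemma \ref{lem:stab} applies to it with $t_1=L$ and $\rho=e^{-KL}$. It remains to take $\eta$ small in terms of $L$ and $\epsilon$. \hfill$\square$

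\emph{Proof of Theorem \ref{thm:erg}.} By (\ref{kernel}), from any initial configuration the path after time $1$ has density at most $e^{KN}$ with respect to $\PP_J$. Apply (\ref{tail}) with $y=K(1+a)$ to the intervals $[j,j+\ell+1]$, for integers $1\le j\le e^{aN}$, and add the probabilities. The interval $[0,1]$ contributes at most $K$. \hfill$\square$

\section{Concluding Perspectives}

The threshold is an upper limit for the slow part of every transition path, whatever its endpoints. Higher energies can be visited only for a bounded time, as in an ordinary instanton. The slow motion above the threshold discussed in \cite{Rizzo,CFMRZ} is therefore absent from the true asymptotic dynamics. Since the cost of that motion vanishes at the threshold, it can remain visible up to large $\Tau$. This offers an explanation of the numerical findings. Any attempt to close the asymptotic equations must respect (\ref{profile}) and the local equation (\ref{mct}).

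Several questions remain open. I have not computed the large-time transition rate $\mathcal A$ of \cite{Rizzo}, nor decided whether the replica-symmetric ansatz is exact at finite $\Tau$. The constant $e_{th}$ is optimal in Theorem \ref{thm:cost}, but I have not shown that a path between two equilibrium states must reach it. The exponent $k$ given by the proof is large and surely not optimal. Its true value is presumably related to the mode-coupling exponents.

\appendix

\section{A Priori Bounds}\label{app:bounds}

Write $\xi(q)=\sum_p\alpha_p^2q^p$ and $U(x)=J\cdot\phi(x)$. Here $J$ is a standard Gaussian vector and
\[
\phi(x)=\big(\alpha_p\sqrt N\,(x/\sqrt N)^{\otimes p}\big)_p\,,\qquad\phi(x)\cdot\phi(y)=N\xi(\ov xy)\,.
\]
Let $\cG$ be the event that each coupling tensor has injective norm at most $K\sqrt N$. The usual covering argument gives it probability at least $1-e^{-2N}$ for large $K$. On $\cG$ we have $\|\nabla^2U\|\le K$ in the ball of radius $\sqrt N$. This implies (\ref{apriori}), the Lipschitz bound on $g$, and $|\Delta_\Sp U|\le KN$.

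By the formulas of Girsanov and It\^o, the Langevin path measure on $[0,t]$ has density
\begin{equation}\label{girsanov}
\exp\Big[\frac{U(x_0)-U(x_t)}2+\int_0^t\Big(\frac12\Delta_\Sp U-\frac14|\nabla_\Sp U|^2\Big)(x_r)\,dr\Big]
\end{equation}
with respect to the free diffusion generated by $\Delta_\Sp$. For $t=1$ this density lies between $e^{-KN}$ and $e^{KN}$, and so does $d\pi/d\lambda$.

The Li--Yau inequality \cite{LY} states that a positive solution of the heat equation on $\Sp$ obeys, for $t_1<t_2$,
\[
h(t_1,x)\le h(t_2,y)\,(t_2/t_1)^{(N-1)/2}\exp\big[{\rm dist}(x,y)^2/4(t_2-t_1)\big].
\]
The squared diameter is $O(N)$. Integrating over one of the two points shows that the free kernel at time $1$, relative to $\lambda$, lies between $e^{-KN}$ and $e^{KN}$. This proves (\ref{kernel}) for $t=1$, and the semigroup property extends it to $t\ge1$.

\section{Derivation of the Local Equation}\label{app:local}

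This appendix proves Proposition \ref{prop:local}. Put a grid of mesh $h\le1$ in each window, with $L/h$ an integer. For $t\in[0,L]$ write $t_j=(j-1)L+t$. The number of grid points and $n$ do not depend on $N$, so union bounds over them do not affect exponential rates.

\subsection{Forward and backward martingales}

For a smooth function $\Phi$ define
\[
M^\Phi_{s,t}=\Phi(x_t)-\Phi(x_s)-\int_s^t\cL\Phi(x_r)\,dr\,,\qquad\hat M^\Phi_{s,t}=\Phi(x_s)-\Phi(x_t)-\int_s^t\cL\Phi(x_r)\,dr\,.
\]
Under $\PP_J$ the first is a martingale in $t$, even if $\Phi$ depends on the path before $s$. By reversibility the second is a martingale as $s$ decreases, even if $\Phi$ depends on the path after $t$. Both have quadratic variation $2\int|\nabla_\Sp\Phi|^2dr$, and
\begin{equation}\label{lz}
\Phi(x_t)-\Phi(x_s)=\tfrac12\big(M^\Phi_{s,t}-\hat M^\Phi_{s,t}\big).
\end{equation}
For a continuous martingale starting at zero,
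\begin{equation}\label{bernstein}
{\rm Prob}\big(\sup|M|\ge y,\ [M]\le V\big)\le2e^{-y^2/2V}.
\end{equation}

Run one such martingale in each window, all in the same direction of time, with $|\nabla\Phi|^2\le KN$. Let $M_j^*$ be its maximal modulus in window $j$. By (\ref{bernstein}), the expectation of $\exp(M_j^{*2}/KNL)$ given the earlier windows in that direction is at most $3$. Hence, outside an event of probability $3^ne^{-(b+3)N}$,
\begin{equation}\label{sum}
\sum_j(M_j^*/N)^2\le\Lambda\equiv KbL\,.
\end{equation}
I use this in three ways, enlarging the constant in $\Lambda$ as needed.

(i) For $s\le t$ let
\[
\omega^+(t,s)=G(t,s)-\int_s^tA(r,s)\,dr\,,\qquad\omega^-(t,s)=G(t,s)-\int_s^tA(r,t)\,dr\,.
\]
Up to $O(L/N)$, these are $-M^\Phi/N$ for $\Phi=x\cdot x_s$ and $-\hat M^\Phi/N$ for $\Phi=x\cdot x_t$. So for each grid point $s$ the squares of $\sup_{t\ge s}|\omega^+(t_j,s_j)|$ sum to at most $\Lambda$. The same holds for $\sup_{s\le t}|\omega^-(t_j,s_j)|$ and each grid point $t$.

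(ii) By (\ref{lz}) and (\ref{apriori}), the squared oscillations of $U/N$ and of $\mu$ in the windows sum to at most $\Lambda$.

(iii) Fix grid points $s\le t$ and let $d_j=x_{s_j}-x_{t_j}$. Apply (\ref{lz}) to $\Phi=x\cdot y$, for $y$ in a $\sqrt N/2$-net of $\Sp$ with at most $5^N$ points. By linearity,
\begin{equation}\label{frame}
\sum_j\ov x{d_j}^2\le\Lambda\qquad\text{for all }|x|^2\le N .
\end{equation}
By duality, $|\sum_jc_jd_j|^2\le N\Lambda\sum_jc_j^2$ for all real $c_j$.

\subsection{Integration over the disorder}

Keep $s\le t$ fixed and consider the tensors
\[
\Theta_j=\phi(x_{s_j})-\phi(x_{t_j})-\nabla\phi(x_{t_j})\,d_j\,.
\]
They are of second order in the increment $d_j$. This is what makes their sum small, whichever state the trajectory occupies. The associated functions are
\[
\theta_j(x)=\Theta_j\cdot\phi(x)=NF\big(\ov x{x_{s_j}},\ov x{x_{t_j}}\big)\,,\qquad F(u,v)=\xi(u)-\xi(v)-\xi'(v)(u-v)\,.
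\]
Their gradients are $\nabla\theta_j=F_u\,d_j+(F_u+F_v)\,x_{t_j}$. In the ball of radius $\sqrt N$,
\[
|F_u|\le K|\ov x{d_j}|\,,\qquad|F_u+F_v|\le K\ov x{d_j}^2 .
\]
For deterministic $|a_j|\le1$ write $\Theta=\sum_ja_j\Theta_j$ and $\theta=\sum_ja_j\theta_j$. On the event (\ref{frame}),
\begin{equation}\label{norms}
\sup_{|x|^2\le N}|\nabla\theta(x)|\le K\sqrt N\Lambda\,,\qquad|\Theta|^2\le KN\Lambda n\,.
\end{equation}
The second bound follows from the first, because $\Theta\cdot\Theta_j=\theta(x_{s_j})-\theta(x_{t_j})-\nabla\theta(x_{t_j})\cdot d_j$.

Let $\tilde\PP$ be the planted law, obtained by weighting $\PP$ with the partition function divided by its mean. On $\cG$ we have $d\PP/d\tilde\PP\le e^{KN}$. By (\ref{girsanov}), under $\tilde\PP$ the density of $J$ given the whole trajectory is proportional to
\[
\exp\Big[-\frac{|J|^2}2-\frac{U(x_0)+U(x_{nL})}2+\int_0^{nL}\Big(\frac12\Delta_\Sp U-\frac14|\nabla_\Sp U|^2\Big)(x_r)\,dr\Big].
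\]
This is a Gaussian density. Minus the gradient of its exponent is
\[
Z=J+\frac{\phi(x_0)+\phi(x_{nL})}2-\frac12\int_0^{nL}\cL\phi(x_r)\,dr\,.
\]
Given the trajectory, $Z\cdot\Theta$ is therefore a centered Gaussian variable with variance $|\Theta|^2+\frac12\int|\nabla_\Sp\theta(x_r)|^2dr$. On (\ref{frame}), an event determined by the trajectory, this variance is at most $KN\Lambda^2nL$. Returning to $\PP$, we find that on $\cG$ and (\ref{frame}), outside an event of probability $e^{-(b+1)N}$,
\begin{equation}\label{score}
|Z\cdot\Theta|\le KN\Lambda\sqrt{bnL}\,.
\end{equation}

Splitting the time integral at $s_j$ and $t_j$ gives the identity
\[
Z\cdot\Theta_j=N\zeta_j+\tfrac12\hat M^{\theta_j}_{0,s_j}+\tfrac12M^{\theta_j}_{t_j,nL}\,,
\]
where
\begin{equation}\label{zeta}
N\zeta_j=J\cdot\Theta_j+\frac{\theta_j(x_{s_j})+\theta_j(x_{t_j})}2-\frac12\int_{s_j}^{t_j}\cL\theta_j(x_r)\,dr\,.
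\end{equation}
The function $\theta_j$ is known at time $t_j$. So $\sum_ja_jM^{\theta_j}_{t_j,nL}$ is the final value of a martingale, with integrand $\sum_{j:\,t_j\le r}a_j\nabla_\Sp\theta_j(x_r)$. By (\ref{norms}) its quadratic variation is at most $KN\Lambda^2nL$ on (\ref{frame}). By (\ref{bernstein}) it obeys the bound (\ref{score}) with the same probability. The backward sum is treated identically. Taking all $2^n$ choices $a_j=\pm1$, we conclude that
\begin{equation}\label{zetasum}
\sum_j|\zeta_j|\le K\Lambda\sqrt{bnL}\,.
\end{equation}

\subsection{Evaluation in a single window}

Consider a window in which all the quantities in (i) and (ii) are at most $h$, and $|\zeta_j|\le h$ for every pair of grid points. Drop the index $j$, and let $\mu$ be the value of $\mu(x)$ at the start of the window. The symbol $\simeq$ means equality up to $KLh$.

From $\nabla U=g-\mu(x)x$ and $\ov{g(x)}x=1$,
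\begin{equation}\label{first}
\frac{J\cdot\Theta}N=\frac{U(x_s)-U(x_t)}N-\ov{\nabla U(x_t)}{x_s-x_t}\simeq1-A(t,s)-\mu\,G(t,s)\,.
\end{equation}
The Hessian of $\theta$ has rank at most two and bounded norm. Therefore
\[
\cL\theta(x_r)/N=-F_u\,A(r,s)-F_v\,A(r,t)+O(1/N)\,,
\]
with $F_u,F_v$ evaluated at $(C(r,s),C(r,t))$. By (i) these arguments are within $h$ of
\[
u(r)=1-\int_s^rA(r',s)\,dr'\,,\qquad v(r)=1-\int_r^tA(r',t)\,dr'\,.
\]
These functions are differentiable, with $\dot u=-A(r,s)$ and $\dot v=A(r,t)$. The last two terms of (\ref{zeta}), divided by $N$, are thus
\begin{align*}
&\simeq\frac{F|_{r=s}+F|_{r=t}}2+\frac12\int_s^t(F_v\dot v-F_u\dot u)\,dr=F|_{r=t}-\int_s^t[\xi'(u)-\xi'(v)]\,\dot u\,dr\\
&\simeq\xi'(1)\,G(t,s)-\int_s^t\xi'(C(t,r))\,A(r,s)\,dr\,.
\end{align*}
In the last step I used $u(s)=v(t)=1$, so that $F|_{r=t}-\int_s^t\xi'(u)\dot u\,dr=\xi'(1)[1-u(t)]$. Adding (\ref{first}) shows that (\ref{reg2}) holds at grid points with error $KLh$. Eq. (\ref{reg1}) holds there by (i).

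It remains to pass to all times. If $s$ is a grid point and $0\le t-s\le h$, then (i) gives $|x_t-x_s|^2=2NG(t,s)\le KNh$. Since $g$ is Lipschitz, rounding both times to the grid changes the expressions in (\ref{reg1}) and (\ref{reg2}) by at most $KL\sqrt h$. The window is therefore $(\mu,\eta)$-regular if $h$ is a small multiple of $\eta^2/L^2$.

By (\ref{sum}) and (\ref{zetasum}), the number of windows excluded at the start of this subsection is at most
\[
K\,\frac Lh\,\frac\Lambda{h^2}+K\Big(\frac Lh\Big)^2\frac{\Lambda\sqrt{bnL}}h\le Kb^2L^{10}\eta^{-6}\sqrt n\,.
\]
The discarded events have total probability at most $e^{-bN}$ for large $N$. \hfill$\square$

\section{States Just Below the Threshold}\label{app:sharp}

Let $\xi(q)=\alpha^2q^p$ with $p\ge3$ and $T<T_d$. For every $\delta>0$ I show that, with probability tending to one, there is a normalized $\psi$ with $\cE(\psi)\le1$ and $\int\mu\,\psi^2d\pi\le\mth+\delta$. By Jensen's inequality this contradicts (\ref{main}) with $\mth+2\delta$ in place of $\mth$. The construction is the standard one of a metastable band around a minimum \cite{BBM,BJ}, and I include it for completeness.

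Two published results are used. The first concerns the critical points of $U$. Let $E_\infty=2\sqrt{(p-1)/p}$ and let $-N\alpha E_0$ be the ground-state value. For $E_\infty<E<E_0$, the number of critical points with $U<-N\alpha E$, divided by its mean, tends to one in probability \cite{Subag}. The exponential rate of this mean is strictly decreasing in $E$ \cite{ABC}. Almost all these points thus have $U/N\alpha=-E+o(1)$. The second result is that a spherical model with covariance $N\tilde\xi$ has limiting free energy $\tilde\xi(1)/2$ if $\tilde\xi(s)+\ln(1-s)+s\le0$ on $[0,1)$ \cite{Talagrand,Chen}.

Condition on a critical point $y$ with $U(y)=-N\alpha E$. On the section $\ov xy=\sqrt q$, the field $U$ equals $-N\alpha Eq^{p/2}$ plus a spherical model with mixture
\[
\xi_q(s)=\xi(q+(1-q)s)-\xi(q)-\xi'(q)(1-q)s=\sum_{j\ge2}m_js^j .
\]
For $q>q_{th}$ we have $2m_2<1$. Since $q_{th}>(p-2)/p$, we also have
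\[
\frac{(j+1)m_{j+1}}{jm_j}=\frac{(p-j)(1-q)}{jq}\le1 .
\]
So $m_j<1/j$ for all $j$, and the criterion above applies to $\gamma^2\xi_q$ for $\gamma$ near $1$. The free energy of the section with weight $e^{-\gamma U}$ is then
\[
\mathcal F_\gamma(q)=\gamma\alpha Eq^{p/2}+\tfrac12\ln(1-q)+\tfrac12\gamma^2\xi_q(1)\,.
\]
Differentiating,
\[
2\,\partial_q\mathcal F_1=p\alpha q^{p/2-1}\,[E-E(q)]\,,\qquad E(q)=\frac{E_\infty}2\Big(z+\frac1z\Big)\,,\qquad z=(1-q)\sqrt{\xi''(q)}\,.
\]
For $q\ge q_{th}$ the function $E(q)$ increases strictly from $E_\infty$. Choose $q_1$ slightly above $q_{th}$ and take $E=E(q_1)<E_0$. Then $q_1$ is the unique maximum of $\mathcal F_1$ on a small interval $I$ around it.

By Gaussian concentration, a fixed deviation from $\mathcal F_\gamma(q)$ at any of finitely many values of $(q,\gamma)$ has exponentially small conditional probability. The Kac--Rice formula weights this conditional law by the modulus of the Hessian determinant. The Hessian is a shifted GOE matrix with zero outside its limiting spectrum. The large deviations of that spectrum have speed $N^2$, so the second moment of the determinant is $e^{o(N)}$ times the square of its absolute first moment \cite{Subag}. By the Cauchy--Schwarz inequality, only an exponentially small fraction of the critical points show such a deviation. Choose $y$ among the others. On $\cG$ the free energies are Lipschitz in $q$ and $\gamma$, so they approximate $\mathcal F_\gamma(q)$ uniformly.

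Take $\psi\propto\chi(\ov xy)$, where $\chi$ is smooth, equals one near $\sqrt{q_1}$, and is supported on the square roots of the points of $I$. The gradient of $\chi(\ov xy)$ is $O(N^{-1/2})$ and is supported on a region of smaller Gibbs weight than the region where $\chi=1$. Hence $\cE(\psi)\le1$ for large $N$. By convexity in $\gamma$, the mean of $-U/N$ under $\psi^2\pi$ is arbitrarily close to $\partial_\gamma\mathcal F_1(q_1)$. The mean of $\mu=1-pU/N$ is thus arbitrarily close to
\[
1+p\big[\alpha Eq_1^{p/2}+\xi_{q_1}(1)\big]=\frac1{1-q_1}+\xi'(1)-\xi'(q_1)=\cM(q_1)\,.
\]
This tends to $\mth$ as $q_1\to q_{th}$. \hfill$\square$

\end{document}
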